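\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Sh}{\mathcal S}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ep}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\normtwo}[1]{\lVert #1\rVert_2}
\newcommand{\diam}{\operatorname{diam}_2}
\newcommand{\dist}{\operatorname{dist}_2}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

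\title[A short proof of adaptation without design smoothness]{A Short Proof That Adaptive Confidence Sets Need No Design Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aronow and Lopatto proved that honest, rate-adaptive $L^2(dx)$ confidence sets
exist in random-design binary regression when the unknown design density is
only assumed to lie between two known positive constants. We give a short,
self-contained proof of their theorem. One ball and one argument treat both
narrow and wide smoothness ranges, at every sample size $n\geq3$. The proof
dispenses with the tests between adjacent smoothness classes, with matrix
concentration and validation, and with all localization properties of
wavelets. Its probabilistic tools are Hoeffding's lemma and the inequalities
of Jensen and Chebyshev.
\end{abstract}

\maketitle

\section{Introduction}

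\subsection{Motivation and overview}

An adaptive estimator is more accurate when its target is smoother. An
adaptive confidence set must also certify that accuracy from the data, and
this is possible only within limits. For functions of smoothness $s$ on
$[0,1]^d$, the limits are set by the estimation and testing rates
\begin{equation}\label{eq:rates}
 \eps_n(s)=n^{-s/(2s+d)},
 \qquad
 \rho_n(s)=n^{-2s/(4s+d)}=\eps_n(2s).
\end{equation}
In the classical models, an $L^2$ confidence set that is valid for all
$s$-smooth functions can adapt to smoothness up to $2s$. To go further, one
must remove the rough functions that lie within order $\rho_n(s)$ of the
smoother class.

Mukherjee and Sen \cite{MS} established this picture for binary regression
with an unknown but smooth design density $g$, and asked how far the
smoothness of $g$ is needed. Aronow and Lopatto \cite[Theorem~1.1]{AL} showed
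that known bounds $0<c\leq g\leq C$ suffice. The purpose of this paper is to
give a simpler proof of their theorem.

\subsection{The earlier proof and our contribution}

At the core of \cite{AL} are a coercivity inequality and a cross-product
statistic, which together bound the error of a pilot estimator without
estimating $g$. We keep these two ideas and reprove them in the form we need.
Most of the length of the proof in \cite{AL} comes from three further
components, each of which we remove or replace.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item \emph{Smoothness tests.} For wide smoothness ranges, \cite{AL} projects
the pilot onto each smoother class, forms a second family of statistics, bounds
their errors of both types, and analyzes a rule that selects a class. We use
only the confidence radii and the triangle inequality.

\item \emph{The pilot.} In \cite{AL}, least-squares fits are controlled by the
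matrix Chernoff inequality and then compared on a validation sample through
Bernstein's inequality. We minimize one penalized criterion over lattices. Its
risk is bounded by Jensen's inequality and a product of one-dimensional
Gaussian sums.

\item \emph{Wavelet localization.} The proof in \cite{AL} needs pointwise
kernel bounds, both for its Gram matrices and to keep the projected pilot
bounded. We have no Gram matrices, and we adjoin the pilot to the projection
space instead of projecting it. Any orthonormal basis with the right
approximation rate will then do.
\end{enumerate}

\subsection{The key idea: discarding balls that miss their class}

The parameter space is a finite union of classes $\Sh_j$, whose members have
smoothness $s_j=2^{j-1}\beta_-$, where $\beta_-$ is the lowest smoothness
allowed. Let $\widehat f$ be the pilot estimator of the regression function
$f$, and let $\delta=\normtwo{\widehat f-f}$. For each $j$ we compute a radius
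$R_j$ that is at least $\delta$ if $f\in\Sh_j$, and that is at most a constant
times $\delta+\rho_n(s_j)$ whatever $f$ may be. If the ball of radius $R_j$
around $\widehat f$ misses $\Sh_j$, we discard it. We report the largest ball
that remains.

The ball for the true class contains $f$, so it is not discarded, and this
gives coverage. A class that is too rough lies at distance at least a large
multiple of $\rho_n(s_j)$ from $f$. Its ball can reach it only if
$\rho_n(s_j)\leq\delta$, and then $R_j$ is of order $\delta$ anyway. There is
thus no need to identify the true class, or to bound the probability of
choosing a wrong one.

\subsection{Related literature}

Adaptive $L^2$ confidence balls over a factor-of-two range are due to Juditsky
and Lambert-Lacroix \cite{JL}, Cai and Low \cite{CL}, and Robins and van der
Vaart \cite{RV}. We follow the scheme of \cite{RV}, in which the loss of a
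pilot is estimated on independent data. The dyadic grid of separated classes
comes from Bull and Nickl \cite{BN}, following work of Hoffmann and Nickl
\cite{HN} on confidence bands. The constructions in \cite{BN,MS,AL} choose a
class by dedicated tests. Asking whether a confidence set meets a separated
class is itself a test, and it is the usual way to derive \emph{lower} bounds
for confidence sets from those for testing \cite{RV,HN,BN}. Here we use that
device for the upper bound.

The closest earlier work is \cite{AL}, which to our knowledge contains the only
previous proof. The theorem is theirs, and our Lemmas~\ref{lem:coercivity}
and~\ref{lem:cross} are variants of their Lemmas~2.2 and~2.3. They also prove
that the separation rates are optimal, a separate result that we do not
revisit.

Adaptive estimation in random-design regression is well understood; see, for
example, Baraud \cite{Baraud}. Our pilot is an instance of the complexity
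regularization of Barron and Cover \cite{BC} and Barron \cite{Barron}. The
argument by exponential moments and Jensen's inequality belongs to that
tradition (see also Zhang \cite{Zhang}), and the replacement of linear models
by lattices follows Birg\'e \cite{Birge04,Birge06}. We combine these devices,
with a penalty for clipping, so that a complete proof takes less than a page.

\subsection{Model, function spaces, and main result}

Let $\X=[0,1]^d$ with $d\geq1$. The data are independent pairs
$(X_i,Y_i)_{i=1}^n$, where $X_i$ has density $g$ and, given $X_i$, the response
$Y_i$ is Bernoulli with mean $f(X_i)$. For known $0<c\leq1\leq C<\infty$, let
$\G(c,C)$ be the set of probability densities on $\X$ with $c\leq g\leq C$
almost everywhere. Inner products, norms, distances and diameters of functions
are those of $L^2(dx)$.

As in \cite{AL}, fix a tensor-product Cohen--Daubechies--Vial wavelet basis
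\cite{CDV} of regularity greater than $S$, with coarse level $J_0\geq0$. Its
approximation spaces $V_J$, $J\geq J_0$, are nested, have dimension $2^{Jd}$,
and have dense union. We use nothing else about them. With $P_J$ the orthogonal
projection onto $V_J$ and $Q_j=P_{j+1}-P_j$, put
\begin{equation}\label{eq:class}
 \F_s(M)=\Bigl\{f:\ 0\leq f\leq1\text{ a.e.},\quad
 2^{J_0s}\normtwo{P_{J_0}f}+\sup_{j\geq J_0}2^{js}\normtwo{Q_jf}\leq M\Bigr\}.
\end{equation}
These classes shrink as $s$ increases. List the wavelet basis level by level as
$e_1,e_2,\ldots$, so that the first $2^{Jd}$ elements span $V_J$, and set
$H_D=\operatorname{span}(e_1,\ldots,e_D)$. Given $0<\beta_-\leq\beta_+$,
summing a geometric series (Appendix~\ref{app:wavelets}) yields an explicit
constant $B\geq1$ such that
\begin{equation}\label{eq:approx}
 \dist(f,H_D)\leq BD^{-s/d}
 \qquad\text{for all }D\geq1,\ s\in[\beta_-,\beta_+],\ f\in\F_s(M).
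\end{equation}

Let $N=\max\{1,\lceil\log_2(\beta_+/\beta_-)\rceil\}$ and $s_j=2^{j-1}\beta_-$
for $1\leq j\leq N$, so that $s_N\leq\beta_+\leq2s_N$. For $L>0$, define
$\Sh_N(L)=\F_{s_N}(M)$ and
\begin{equation}\label{eq:shells}
 \Sh_j(L)=\bigl\{f\in\F_{s_j}(M):
 \dist\bigl(f,\F_{s_{j+1}}(M)\bigr)\geq L\rho_n(s_j)\bigr\},
 \qquad j<N.
\end{equation}
The separated parameter space is
$\F_n^{\mathrm{sep}}(L)=\bigcup_{j=1}^N\Sh_j(L)$.

\begin{theorem}\label{thm:main}
Let $0<\beta_-\leq\beta_+<S$, $M>0$, $0<c\leq1\leq C<\infty$, and
$\alpha,\alpha'\in(0,1)$. There are constants $L_0,K<\infty$, depending only on
these parameters, $d$ and $J_0$, and random closed balls $C_n\subset L^2(dx)$,
such that the following hold for all $n\geq3$. For every $L\geq L_0$,
\begin{equation}\label{eq:coverage}
 \inf_{f\in\F_n^{\mathrm{sep}}(L),\ g\in\G(c,C)}
 \Pp_{f,g}(f\in C_n)\geq1-\alpha,
\end{equation}
and for every $\beta\in[\beta_-,\beta_+]$,
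\begin{equation}\label{eq:diameter}
 \sup_{f\in\F_\beta(M),\ g\in\G(c,C)}
 \Pp_{f,g}\bigl\{\diam(C_n)>K\eps_n(\beta)\bigr\}\leq\alpha'.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:full}
This contains both parts of \cite[Theorem~1.1]{AL}. If $\beta_+\leq2\beta_-$,
then $N=1$, and $\F_n^{\mathrm{sep}}(L)=\F_{\beta_-}(M)$ is the union of all
the classes $\F_\beta(M)$, $\beta\in[\beta_-,\beta_+]$. This gives part~(i). If
$\beta_+>2\beta_-$, then $\F_n^{\mathrm{sep}}(L)$ is the separated space of
\cite{AL}, and we obtain part~(ii). The statement there is asymptotic, and its
diameter bound is restricted to $\F_n^{\mathrm{sep}}(L)\cap\F_\beta(M)$.
\end{remark}

\begin{remark}\label{rem:scope}
The proof applies to any decreasing family of classes of $[0,1]$-valued
functions that satisfies \eqref{eq:approx} for some orthonormal sequence,
localized or not. Like the proof in \cite{AL}, it allows any response in
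$[0,1]$ with conditional mean $f$. The theorem makes no computational claim,
and our lattice search is not efficient, whereas the pilot of \cite{AL} needs
only linear algebra.
\end{remark}

\subsection{Proof ideas and organization}

One third of the sample gives the pilot. The other two thirds give two
independent vectors of residual moments, whose inner product measures the error
of the pilot up to constants. Section~\ref{sec:main} states these two
ingredients, defines $C_n$, and proves Theorem~\ref{thm:main}. The ingredients
are proved in Sections~\ref{sec:pilot} and~\ref{sec:residual}. No result of
\cite{AL} is assumed.

\subsection{Conventions}

Throughout, $g\in\G(c,C)$ and $0\leq f\leq1$, and we omit the subscripts on
$\Pp$ and $\Ep$. We fix Borel versions of all functions. The Euclidean norm is
$|\cdot|$, and $\dist(h,\varnothing)=\infty$. As in \cite{AL}, a random closed
set must be Effros measurable, that is, the event that it meets a given open
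set $O$ must be measurable. A closed ball with measurable center $a$ and radius
$R$ qualifies, since it meets $O$ exactly when $a\in O$ or $\dist(a,O)<R$.

\section{Construction and proof of the main theorem}\label{sec:main}

Take disjoint blocks $I_0,I_1,I_2$ of $m=\lfloor n/3\rfloor$ observations each.
Since $n\geq3$, we have $m\geq n/5$.

\subsection{The pilot and its risk}

Write $\bar v=\min\{1,\max\{0,v\}\}$ for the function $v$ clipped to $[0,1]$.
Set
\[
 b=\frac c{12},\qquad \theta=1+\sqrt{\pi/b},\qquad \kappa=\log(2\theta),
 \qquad
 \Lambda_D=\Bigl\{\frac1{\sqrt m}\sum_{k=1}^Dz_ke_k:\ z\in\Z^D\Bigr\}.
\]
Let $(\widehat D,\widehat v)$ minimize
\begin{equation}\label{eq:criterion}
 \sum_{i\in I_0}\{Y_i-\bar v(X_i)\}^2+m\normtwo{v-\bar v}^2+\kappa D
 \qquad\text{over }D\geq1,\ v\in\Lambda_D,
\end{equation}
and let $\widehat f$ be $\widehat v$ clipped to $[0,1]$. The pair $(1,0)$ has
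value at most $m+\kappa$. Any pair that does as well has $D\leq1+m/\kappa$ and
$\normtwo{v-\bar v}\leq1$, hence $\normtwo v\leq2$. The minimum is therefore
attained on a finite nonrandom list, and we break ties by a fixed ordering of
that list. In particular, $\widehat f$ is measurable and has finitely many
possible values.

\begin{proposition}\label{prop:pilot}
Let $K_0=\{CB^2+10(C+\kappa)\}/b$. For all $\beta\in[\beta_-,\beta_+]$ and
$f\in\F_\beta(M)$,
\[
 \Ep\normtwo{\widehat f-f}^2\leq K_0\,\eps_n(\beta)^2.
\]
\end{proposition}

\subsection{The residual bound: statements}

Fix a function $a\colon\X\to[0,1]$ and a subspace $W\subset L^2(dx)$ of finite
dimension $p\geq1$ that \emph{contains} $a$. Let $\Pi$ be the orthogonal
projection onto $W$, and let $\Phi=(\phi_1,\ldots,\phi_p)^\top$ be an
orthonormal basis of $W$. Define
\[
 Z_k=\frac1m\sum_{i\in I_k}\{Y_i-a(X_i)\}\Phi(X_i)\qquad(k=1,2),
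\]
and
\[
 U=U(a,W)=\sqrt{\max\{Z_1^\top Z_2,\,0\}},
 \qquad
 q=q(a,W)=\normtwo{\Pi(g(f-a))}.
\]
The first lemma compares $q$ with the error of $a$. The second says that the
statistic $U$ estimates $q$.

\begin{lemma}\label{lem:coercivity}
We have $c\normtwo{f-a}-C\dist(f,W)\leq q\leq C\normtwo{f-a}$.
\end{lemma}

\begin{lemma}\label{lem:cross}
For every $t>0$, we have $\Pp(|U-q|>t)\leq3C\sqrt p/(mt^2)$.
\end{lemma}

\subsection{The confidence ball}

Choose the constants
\[
 \zeta=\min\{\alpha,\alpha'/2\},\qquad
 \lambda=\sqrt{30CN/\zeta},\qquad
 A=(2\lambda+CB)/c,\qquad
 L_0=2A+1.
\]
For $1\leq j\leq N$, write $\rho_j=\rho_n(s_j)$ and $\Sh_j=\Sh_j(L_0)$, and put
\[
 D_j=\bigl\lceil n^{2d/(4s_j+d)}\bigr\rceil,\qquad
 W_j=H_{D_j}+\R\widehat f,\qquad
 R_j=\frac{U(\widehat f,W_j)+(\lambda+CB)\rho_j}{c}.
\]
Call the index $j$ \emph{active} if $\dist(\widehat f,\Sh_j)\leq R_j$. Let
$\widehat R$ be the largest $R_j$ with $j$ active, or $0$ if no index is
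active, and define
\begin{equation}\label{eq:ball}
 C_n=\bigl\{h\in L^2(dx):\normtwo{h-\widehat f}\leq\widehat R\bigr\}.
\end{equation}
The radius is measurable because $\widehat f$ has finitely many possible
values.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $n^{2d/(4s_j+d)}=(n\rho_j^2)^2\geq1$, we have
$\dim W_j\leq4(n\rho_j^2)^2$, and so $\sqrt{\dim W_j}/m\leq10\rho_j^2$. By
Lemma~\ref{lem:cross}, applied conditionally on the block $I_0$, and a union
bound, the event
\[
 \mathcal E=\bigl\{|U(\widehat f,W_j)-q(\widehat f,W_j)|\leq\lambda\rho_j
 \text{ for all }j\leq N\bigr\}
\]
has probability at least $1-30CN/\lambda^2=1-\zeta$.

Put $\delta=\normtwo{\widehat f-f}$. If $f\in\F_{s_j}(M)$, then
\eqref{eq:approx} gives $\dist(f,W_j)\leq BD_j^{-s_j/d}\leq B\rho_j$. On
$\mathcal E$, the two inequalities of Lemma~\ref{lem:coercivity} therefore
give, for every $j$,
\begin{align}
 R_j&\geq\delta &&\text{if }f\in\F_{s_j}(M),\label{eq:R-lower}\\
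 R_j&\leq A(\delta+\rho_j) &&\text{for every }f,\label{eq:R-upper}
\end{align}
where we used $A\geq C/c$ in \eqref{eq:R-upper}.

\emph{Coverage.} Let $L\geq L_0$ and $f\in\F_n^{\mathrm{sep}}(L)$. Then
$f\in\Sh_j$ for some $j$. On $\mathcal E$, \eqref{eq:R-lower} gives
$\dist(\widehat f,\Sh_j)\leq\delta\leq R_j$. Thus $j$ is active,
$\widehat R\geq\delta$, and $f\in C_n$. As $\zeta\leq\alpha$, this proves
\eqref{eq:coverage}.

\emph{Diameter.} Let $f\in\F_\beta(M)$ with $\beta\in[\beta_-,\beta_+]$.
Suppose that $\mathcal E$ occurs and that $j$ is active. If $2s_j\geq\beta$,
then $\rho_j=\eps_n(2s_j)\leq\eps_n(\beta)$. If $2s_j<\beta$, then $j<N$ and
$f\in\F_{s_{j+1}}(M)$, so \eqref{eq:shells}, the triangle inequality and
\eqref{eq:R-upper} give
\[
 (2A+1)\rho_j\leq\dist(f,\Sh_j)\leq\delta+R_j\leq(A+1)\delta+A\rho_j,
\]
whence $\rho_j\leq\delta$. In both cases \eqref{eq:R-upper} yields
$R_j\leq2A\max\{\delta,\eps_n(\beta)\}$. Consequently,
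\[
 \diam(C_n)\leq4A\max\{\delta,\eps_n(\beta)\}\qquad\text{on }\mathcal E.
\]
Take $K=4A\sqrt{2K_0/\alpha'}$, which is at least $4A$. By
Proposition~\ref{prop:pilot} and Markov's inequality,
\[
 \Pp\bigl\{\diam(C_n)>K\eps_n(\beta)\bigr\}
 \leq\Pp(\mathcal E^c)+\Pp\bigl\{\delta^2>2K_0\eps_n(\beta)^2/\alpha'\bigr\}
 \leq\zeta+\alpha'/2\leq\alpha'.\qedhere
\]
\end{proof}

\section{Proof of the pilot bound}\label{sec:pilot}

We use Hoeffding's lemma \cite{Hoeffding}: if $\xi$ has mean zero and takes
values in an interval of length one, then $\Ep e^{t\xi}\leq e^{t^2/8}$ for all
real $t$.

\begin{proof}[Proof of Proposition~\ref{prop:pilot}]
Let $\Gamma(D,v)$ be the criterion \eqref{eq:criterion} minus
$\sum_{i\in I_0}\{Y_i-f(X_i)\}^2$. The pair $(\widehat D,\widehat v)$ also
minimizes $\Gamma$.

\emph{One candidate.} Fix $(D,v)$ and put $r=f-\bar v$, so that $|r|\leq1$. An
observation $(X,Y)$ contributes to $\Gamma(D,v)$ the term
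\[
 \Delta=\{Y-\bar v(X)\}^2-\{Y-f(X)\}^2=r(X)^2+2r(X)\{Y-f(X)\}.
\]
By Hoeffding's lemma, and because $e^{-u/2}\leq1-u/3$ for $u\in[0,1]$,
\[
 \Ep(e^{-\Delta}\mid X)\leq e^{-r(X)^2/2}\leq1-r(X)^2/3.
\]
Hence $\Ep e^{-\Delta}\leq\exp(-c\normtwo r^2/3)$. Also
$\Ep\Delta=\int r^2g\leq C\normtwo r^2$. Since $0\leq f\leq1$, we have
$|v-f|=|v-\bar v|+|r|$ pointwise, and therefore
\[
 \tfrac12\normtwo{v-f}^2\leq\normtwo{v-\bar v}^2+\normtwo r^2
 \leq\normtwo{v-f}^2.
\]
Using independence, $c\leq1\leq C$ and $2b=c/6$, we conclude that
\begin{equation}\label{eq:one-candidate}
 \Ep e^{-\Gamma(D,v)}\leq e^{-2bm\normtwo{v-f}^2-\kappa D},
 \qquad
 \Ep\Gamma(D,v)\leq Cm\normtwo{v-f}^2+\kappa D.
\end{equation}

\emph{One lattice.} The sum of a nonnegative unimodal function over the
integers is at most its maximum plus its integral. Thus
$\sum_{z\in\Z}e^{-b(z-x)^2}\leq\theta$ for every real $x$, and Bessel's
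inequality gives
\begin{equation}\label{eq:lattice}
 \sum_{v\in\Lambda_D}e^{-bm\normtwo{v-f}^2}
 \leq\prod_{k=1}^D\sum_{z\in\Z}e^{-b(z-\sqrt m\ip{f}{e_k})^2}
 \leq\theta^D.
\end{equation}

\emph{The minimizer.} The variable
$\Xi=bm\normtwo{\widehat v-f}^2-\Gamma(\widehat D,\widehat v)$ is bounded,
since the minimizer lies in a finite list. Apply Jensen's inequality, bound the
selected term by the sum over all candidates, and use \eqref{eq:one-candidate}
and \eqref{eq:lattice}:
\[
 e^{\Ep\Xi}\leq\Ep e^{\Xi}
 \leq\sum_{D\geq1}\sum_{v\in\Lambda_D}
 e^{bm\normtwo{v-f}^2}\,\Ep e^{-\Gamma(D,v)}
 \leq\sum_{D\geq1}\theta^De^{-\kappa D}=\sum_{D\geq1}2^{-D}=1.
\]
So $\Ep\Xi\leq0$. Clipping does not increase the distance to $f$, and hence,
for every fixed pair $(D,v)$,
\[
 bm\,\Ep\normtwo{\widehat f-f}^2
 \leq\Ep\Gamma(\widehat D,\widehat v)
 \leq\Ep\Gamma(D,v)
 \leq Cm\normtwo{v-f}^2+\kappa D.
\]
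Take $D=\lceil n^{d/(2\beta+d)}\rceil$, for which
$D^{-\beta/d}\leq\eps_n(\beta)$ and $D/m\leq10\eps_n(\beta)^2$. Rounding the
first $D$ coefficients of $f$ gives $v\in\Lambda_D$ with
$\normtwo{v-f}^2\leq\dist(f,H_D)^2+D/m$. By \eqref{eq:approx},
\[
 b\,\Ep\normtwo{\widehat f-f}^2
 \leq CB^2D^{-2\beta/d}+(C+\kappa)\frac Dm
 \leq bK_0\,\eps_n(\beta)^2.\qedhere
\]
\end{proof}

\section{Proof of the residual bounds}\label{sec:residual}

\begin{proof}[Proof of Lemma~\ref{lem:coercivity}]
Let $r=f-a$. Then $q\leq\normtwo{gr}\leq C\normtwo r$. Since $a\in W$, we have
$\normtwo{r-\Pi r}=\dist(f,W)$, and the Cauchy--Schwarz inequality gives
\[
 c\normtwo r^2\leq\ip{gr}{r}=\ip{\Pi(gr)}{r}+\ip{gr}{r-\Pi r}
 \leq\bigl\{q+C\dist(f,W)\bigr\}\normtwo r.
\]
This proves the lower bound, which is trivial when $r=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
The vectors $Z_1,Z_2$ are independent. Their common mean $\mu$ has coordinates
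$\ip{g(f-a)}{\phi_l}$, $1\leq l\leq p$, so $|\mu|=q$. Put $\sigma^2=C/m$.
Because $|Y-a(X)|\leq1$, every $u\in\R^p$ satisfies
\[
 \Var(u^\top Z_k)\leq\frac1m\int(u^\top\Phi)^2g\leq\sigma^2|u|^2.
\]
In particular, $\Ep|Z_1|^2\leq q^2+p\sigma^2$. The product $T=Z_1^\top Z_2$ has
mean $q^2$, and conditioning on $Z_1$ gives
\[
 \Var T=\Var(\mu^\top Z_1)+\Ep\Var(T\mid Z_1)
 \leq\sigma^2q^2+\sigma^2\Ep|Z_1|^2
 \leq2\sigma^2q^2+p\sigma^4.
\]
If $|U-q|>t$, then $|T-q^2|\geq|U-q|(U+q)>t\max\{t,q\}$. With
$x=\sigma^2\sqrt p/t^2$, Chebyshev's inequality yields
\[
 \Pp(|U-q|>t)
 \leq\min\Bigl\{1,\ \frac{2\sigma^2}{t^2}+\frac{p\sigma^4}{t^4}\Bigr\}
 \leq\min\{1,\,2x+x^2\}\leq3x.\qedhere
\]
\end{proof}

\appendix

\section{Wavelet approximation}\label{app:wavelets}

We verify \eqref{eq:approx} with
$B=\max\{2^{J_0\beta_+},\,2^{\beta_+}M(1-2^{-2\beta_-})^{-1/2}\}$. If
$D<2^{J_0d}$, then $\dist(f,H_D)\leq\normtwo f\leq1\leq2^{J_0\beta_+}D^{-s/d}$.
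Otherwise, choose $J\geq J_0$ with $2^{Jd}\leq D<2^{(J+1)d}$. Then
$V_J\subset H_D$ and $2^{-Js}\leq2^{\beta_+}D^{-s/d}$, so \eqref{eq:class}
gives
\[
 \dist(f,H_D)^2\leq\sum_{j\geq J}\normtwo{Q_jf}^2
 \leq\frac{M^2\,2^{-2Js}}{1-2^{-2\beta_-}}\leq B^2D^{-2s/d}.
\]

\end{document}
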